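\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\oneinthree}{\textbf{1-in-3}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\HG}{\widehat{\mathbf{G}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\setlist[enumerate]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
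\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hypergraphs vs.~\textsc{Not-All-Equal}:\\ Dichotomy of an arbitrary promise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-colouring a $3$-uniform hypergraph is NP-hard, but it can become easy when the input is promised to map homomorphically to a fixed hypergraph $\A$. We determine exactly when this happens. The problem $\PCSP(\A,\NAE)$ is solvable in polynomial time if every nonempty induced subhypergraph of $\A$ has a nonzero real vertex weighting that sums to zero on each edge, and it is NP-hard otherwise. This removes the rainbow-freeness assumption from a dichotomy of Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y. We go on to classify all promise constraint satisfaction problems with one symmetric ternary relation and a Boolean target. The hardness proof starts from the recent 2-to-1 Games Theorem with perfect completeness, and does not use the Rich 2-to-1 Conjecture.
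\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\X$ be a hypergraph with three vertices in each edge, repetitions allowed. It is NP-hard to colour $\X$ with two colours so that no edge is monochromatic. This paper is about the following question:
\begin{center}
\emph{What must we be promised about $\X$\\ in order to find such a colouring efficiently?}
\end{center}
Here is one method. A \emph{weighting} of a hypergraph is a real function $w$ on its vertices such that
\[
w(x)+w(y)+w(z)=0\qquad\text{for every edge }\{x,y,z\}.
\]
Find a nonzero weighting by Gaussian elimination, and give colour $1$ to the vertices of positive weight and colour $0$ to those of negative weight. Every edge that contains a coloured vertex now contains both colours. We may therefore delete the coloured vertices and repeat. This procedure succeeds on all hypergraphs of the following kind.

\begin{definition}
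A hypergraph is \emph{peelable} if each of its nonempty induced subhypergraphs has a nonzero weighting.
\end{definition}

The argument goes back to Seymour's proof that a minimal non-$2$-colourable hypergraph has at least as many edges as vertices~\cite{Sey74}. It uses no linear or semidefinite programming, no modular arithmetic, and no local consistency. We shall prove that none of these, and no other method, can handle any further homomorphism promise unless $\mathrm{P}=\mathrm{NP}$.

The language for this statement is that of \emph{Promise Constraint Satisfaction Problems} (PCSPs)~\cite{AGH17,BG21,BBKO21}. By a \emph{hypergraph} we always mean a finite structure with one symmetric ternary relation. We write $\X\to\A$ if some map sends the vertices of $\X$ to those of $\A$ and edges to edges. Given $\A\to\B$, the problem $\PCSP(\A,\B)$ is to distinguish inputs $\X$ with $\X\to\A$ from inputs with $\X\not\to\B$. The hypergraph $\NAE$ has vertices $0,1$ and edges $\{0,0,1\}$ and $\{0,1,1\}$, so $\X\to\NAE$ means that $\X$ is $2$-colourable. Keeping only the first edge gives $\oneinthree$. Brakensiek and Guruswami~\cite{BG21} showed that $\PCSP(\oneinthree,\NAE)$ is tractable, that is, solvable in polynomial time.

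Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y~\cite{CKKNZ} asked how far this promise can be weakened, and answered the question for \emph{rainbow-free} hypergraphs, in which no edge has three distinct vertices. These are the hypergraphs $\HG$ obtained from a digraph $\bG$ by turning each arc $(x,y)$ into an edge $\{x,x,y\}$. They proved that $\PCSP(\HG,\NAE)$ is tractable when $\bG$ is balanced and NP-hard otherwise, and they proposed relaxing rainbow-freeness as a direction for further work. Our main result removes this assumption altogether.

\begin{restatable}{theorem}{mainone}
\label{thm:main1}
Let $\A$ be any $2$-colourable hypergraph. Then $\PCSP(\A,\NAE)$ is tractable if $\A$ is peelable, and it is NP-hard otherwise.
\end{restatable}

The weightings of $\HG$ are the functions with $w(y)=-2w(x)$ for all arcs $(x,y)$. Hence $\HG$ is peelable exactly when every oriented cycle of $\bG$ has as many forward as backward arcs, which is the balance condition of~\cite{CKKNZ}. Since the algorithm does not depend on $\A$, the theorem also identifies a largest tractable promise.

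\begin{corollary}
\label{cor:class}
Let $\mathcal{C}$ be a class of $2$-colourable hypergraphs such that $\X\to\A\in\mathcal{C}$ implies $\X\in\mathcal{C}$. Distinguishing members of $\mathcal{C}$ from hypergraphs that are not $2$-colourable is tractable if all members of $\mathcal{C}$ are peelable, and it is NP-hard otherwise.
\end{corollary}

Our second result lets the right-hand side vary as well.

\begin{restatable}{theorem}{maintwo}
\label{thm:main2}
Let $\bG$ be a bipartite digraph, and let $\A\to\HG$ be a hypergraph with at least one edge. Then $\PCSP(\A,\HG)$ is tractable if $\A$ is peelable and $\bG$ has a directed cycle of length $2$, and it is NP-hard otherwise.
\end{restatable}

A hypergraph on two vertices either has a constant edge or equals $\HG$ for a bipartite $\bG$. A constant edge in $\B$, or the absence of edges in $\A$, makes $\PCSP(\A,\B)$ trivial. Theorem~\ref{thm:main2} thus classifies $\PCSP(\A,\B)$ for all hypergraphs $\A$ and all Boolean hypergraphs $\B$. In both theorems the algorithm finds a colouring, while hardness holds already for the decision problem.

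The hardness proof concerns the influences of polymorphisms of $(\A,\NAE)$. As in the work of Dinur, Mossel, and Regev~\cite{DMR09}, we reduce from 2-to-1 games. Such a reduction needs an influential coordinate to survive when the coordinates are identified in pairs. The usual argument requires two independent random vertices of $\A$ to have a common neighbour, whereas our $\A$ can have any diameter. We avoid this obstacle in three steps.
\begin{enumerate}
\item We prove a transfer principle. If three Boolean functions are never all equal on an edge, and one of them has small influences and is far from constant, then the other two determine each other up to high-degree terms.
\item We run the reduction only on pairs of intersecting edges, where common neighbours exist. It shows that either the problem is NP-hard, or some polymorphism has small influences on every such pair.
\item Inside this one polymorphism, the transfer principle spreads small influences from pairs of edges to the whole of a connected $\A$. This forces a nonzero weighting.
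\end{enumerate}

\paragraph{Related work.}
The closest earlier work is~\cite{CKKNZ}, which contains Theorems~\ref{thm:main1} and~\ref{thm:main2} for rainbow-free $\A$. PCSPs in which both sides are Boolean and symmetric were classified in~\cite{FKOS19}, and certain non-symmetric Boolean promises for $\NAE$ were studied in~\cite{BZ22}. The mirror image of our question, with $\oneinthree$ on the left and an arbitrary hypergraph on the right, is investigated in~\cite{BBB21,CKKNZ,KV25}.

The algorithmic half of Theorem~\ref{thm:main1} is not new. Besides being implicit in~\cite{Sey74}, it follows from the peeling reduction of Nakajima, Verwimp, and \v{Z}ivn\'y~\cite[Theorem~3.3]{NVZ26}, which also works over other Abelian groups when more colours are allowed. Our contribution is the matching hardness theorem. Banakh, Barsukov, and Nakajima~\cite{BBN26} proved hardness with any number of colours for symmetric relations that are \emph{reconfigurable}, meaning that their tuples are connected by changes of one entry at a time. Their result assumes the Rich 2-to-1 Conjecture of~\cite{BKM21}. We treat two colours, but need neither reconfigurability nor the conjecture.

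Our source of hardness is Khot's 2-to-1 problem~\cite{Kho02a} with perfect completeness, shown NP-hard in a 2026 preprint of OpenAI~\cite{OAI26}; Fei, Minzer, and Wang~\cite{FMW26} proved the version for 4-to-1 games. The analytic input is Mossel's bound~\cite{Mos10}, which rests on Borell's inequality~\cite{Bor85} and the invariance principle~\cite{MOO10}. We combine it with the fact that the not-all-equal predicate is quadratic, which Kalai exploited in his proof of Arrow's theorem~\cite{Kal02}.

\medskip
Section~\ref{sec:prelims} collects the tools. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Sections~\ref{sec:left} and~\ref{sec:right}, and Section~\ref{sec:future} describes what remains open.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. The standard Gaussian distribution function is $\Phi$, with $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$.

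\paragraph*{Hypergraphs and polymorphisms}
The \emph{edges} of $\A=(A;R)$ are the triples of $R$, regarded as multisets. A set $C$ of edges is \emph{connected} if it is nonempty and its intersection graph is connected. A hypergraph is connected if its edges form a connected set covering all vertices. The \emph{pair graph} of $C$ is the bipartite graph on two copies of the covered vertices that joins $a$ on the left to $c$ on the right whenever $\{a,b,c\}\in C$ for some $b$. It is connected if $C$ is, since the walk $a,c,b,a$ joins the two copies of $a$.

A \emph{polymorphism} of $(\A,\B)$ is a homomorphism $F$ from a direct power $\A^n$ to $\B$. For $\pi:[n]\to[m]$, the \emph{minor} $F^\pi(x)=F(x\circ\pi)$ is again a polymorphism. For a homomorphism $\varphi$ into $\A$, we write $F\varphi$ for the function that applies $\varphi$ to each coordinate and then applies $F$.

Let $\nu$ be a distribution on triples. Three $\{0,1\}$-valued functions $(f_1,f_2,f_3)$ are \emph{proper} for $\nu$ if $f_1(y^1),f_2(y^2),f_3(y^3)$ are not all equal whenever every $(y^1_i,y^2_i,y^3_i)$ is in the support of $\nu$. We call $\nu$ \emph{symmetric} if it is invariant under permuting the three entries. If $f$ is a polymorphism of $(\A,\NAE)$ and $\mu$ is the marginal of a symmetric distribution on $R$, then
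\begin{equation}
\label{eq:mean}
\tfrac13\le\E_{\mu^n}f\le\tfrac23,
\end{equation}
because each edge of $\A^n$ has one or two entries of colour $1$.

\paragraph*{Influences}
See~\cite[Chapters~8--10]{OD14} for background. Let $\mu$ be a distribution with finite support $\Sigma$. Every $h:\Sigma^n\to\mathbb{R}$ has an orthogonal (Efron--Stein) decomposition $h=\sum_{S\subseteq[n]}h_S$ in $L^2(\mu^n)$. We use a norm that discounts high degrees, and the corresponding influences:
\[
\|h\|_*^2=\sum_S2^{-|S|}\|h_S\|_2^2,\qquad \Inf_i(h)=\sum_{S\ni i}2^{-|S|}\|h_S\|_2^2.
\]
Clearly $|\E h|\le\|h\|_*\le\|h\|_2$ and $\sum_i\Inf_i(h)\le\|h\|_2^2$. The influences of $h\varphi$ under a distribution equal those of $h$ under its image by $\varphi$. For a uniformly random $S\subseteq[n]$,
\begin{equation}
\label{eq:half}
\|h\|_*^2=\E_S\big\|\E[h(y)\mid y_S]\big\|_2^2.
\end{equation}

A \emph{pattern} on $J\subseteq[n]$ is an element $p\in\Sigma^J$, and $h|_p$ is the function obtained by fixing the coordinates in $J$ to $p$. We keep the fixed coordinates as dummy variables when convenient. For $p\sim\mu^J$, and for independent $a,c\sim\mu$, orthogonality gives
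\begin{equation}
\label{eq:average}
\E_p\big\|h|_p\big\|_*^2=\sum_S2^{-|S\setminus J|}\|h_S\|_2^2,
\qquad
\E_{a,c}\big\|h|_{i\to a}-h|_{i\to c}\big\|_*^2=4\Inf_i(h).
\end{equation}
Put $K=2/\min_{a\in\Sigma}\mu(a)$. For every individual pattern $p$ on $J$ we then have
\begin{equation}
\label{eq:restrict}
\begin{gathered}
\big\|h|_p\big\|_*^2\le K^{|J|}\|h\|_*^2,\qquad
\Inf_i(h|_p)\le K^{|J|}\Inf_i(h),\\
\big\|h|_p-h\big\|_*^2\le4K^{|J|}\sum_{j\in J}\Inf_j(h).
\end{gathered}
\end{equation}
The first bound follows from~\eqref{eq:average}. The other two follow by applying it to $\sum_{S\ni i}h_S$ and to $\sum_{S\cap J\ne\emptyset}h_S$. We also use hypercontractivity: if $h_S=0$ whenever $|S|>D$, then $\E h^4\le C_\mu^D\|h\|_2^4$, where $C_\mu$ depends only on $\mu$.

The next lemma is a variant of Jones's regularity lemma~\cite{Jon16}. Given functions $g_1,\dots,g_k$, call a pattern $p$ \emph{$\eps$-good} if all influences of all $g_l|_p$ are at most $\eps$.

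\begin{lemma}
\label{lem:regularity}
For all $\mu$, $k$, and $\eps>0$ there are $M,\tau>0$ with the following property. For any $g_1,\dots,g_k:\Sigma^n\to[0,1]$ there is a set $J$ of at most $M$ coordinates such that a random pattern on $J$ is $\eps$-good with probability at least $1-\eps$, and each $j\in J$ has $\Inf_j(g_l)\ge\tau$ for some $l$.
\end{lemma}
\begin{proof}
Start with $J=\emptyset$. While the patterns that are not $\eps$-good have probability more than $\eps$, add to $J$ one offending coordinate for each of them. By~\eqref{eq:average}, randomly fixing more coordinates never decreases the expectation of $\|\cdot\|_*^2$, and fixing one coordinate increases it by the influence of that coordinate. So each round increases $\sum_l\E_p\|g_l|_p\|_*^2\le k$ by at least $\eps^2$. This bounds the number of rounds, and hence $|J|$. By~\eqref{eq:restrict}, we can take $\tau=\eps K^{-M}$.
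\end{proof}

\paragraph*{Sequences}
To avoid long chains of constants, we work with uniformly bounded \emph{sequences} of functions, indexed by a parameter $N\to\infty$ that we suppress. Arities, coordinates, and patterns may depend on $N$. Alphabets and distributions do not. We say that $h$ is \emph{quiet} if $\max_i\Inf_i(h)\to0$, and write $h\approx h'$ if $\|h-h'\|_*\to0$. By~\eqref{eq:restrict}, fixing a bounded number of coordinates preserves both notions, and it takes a quiet $h$ to a function $h|_p\approx h$. For $0<\rho<1$,
\begin{equation}
\label{eq:anyrho}
h\approx0\quad\Longrightarrow\quad\sum_S\rho^{|S|}\|h_S\|_2^2\to0,
\end{equation}
since the sum is at most $2^D\|h\|_*^2+\rho^D\|h\|_2^2$ for every $D$.

\paragraph*{Gaussian bounds}
Call a pair of finitely supported random variables \emph{connected} if the bipartite graph formed by its support is connected. The maximal correlation of such a pair is at most some $\rho\in(0,1)$. If $(y,\omega)$ consists of independent copies of the pair, then~\cite[Section~2]{Mos10}
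\begin{equation}
\label{eq:contract}
\big\|\E[h(y)\mid\omega]\big\|_2^2\le\sum_S\rho^{2|S|}\|h_S\|_2^2.
\end{equation}
Let $\Gamma_\rho(\alpha,\beta)=\Pr[X\le\Phi^{-1}(\alpha),\,Y\le\Phi^{-1}(\beta)]$, where $X,Y$ are standard Gaussians with correlation $-\rho$. Reverse hypercontractivity~\cite{Bor82} gives $\Gamma_\rho(\alpha,\beta)\ge(\alpha\beta)^{1/(1-\rho)}$.

\begin{theorem}[{\cite[Theorem~1.14 and Proposition~1.15]{Mos10}}]
\label{thm:mossel}
Let $(y,\omega)$ consist of independent copies of a fixed finitely supported pair with maximal correlation at most $\rho<1$. If $f,g$ are $[0,1]$-valued and $f$ is quiet, then
\[
\E[f(y)g(\omega)]\ge\Gamma_\rho(\E f,\E g)-o(1).
\]
\end{theorem}

In~\cite{Mos10} the hypothesis concerns the undiscounted influences $\sum_{S\ni i}\|f_S\|_2^2$. To obtain the form above, replace $f$ by $\sum_S(1-\eta)^{|S|}f_S$. This function is $[0,1]$-valued, has the same mean, and has vanishing undiscounted influences by~\eqref{eq:anyrho}. By~\eqref{eq:contract}, the replacement changes $\E[fg]$ by at most $\sup_k\rho^k(1-(1-\eta)^k)$, which tends to $0$ with $\eta$.

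\paragraph*{NP-hardness}
A \emph{2-to-1 game} consists of disjoint sets $U,V$ and a nonempty multiset of constraints $(u,v,\pi)$, where $u\in U$, $v\in V$, and every fibre of $\pi:[2q]\to[q]$ has size two. A labelling $\ell$ satisfies the constraint if $\pi(\ell(u))=\ell(v)$. The \emph{value} of the game is the largest fraction of constraints that a labelling satisfies.

\begin{theorem}[{\cite[Theorem~1.1]{OAI26}}]
\label{thm:games}
For every $\delta>0$ there is $q$ such that it is NP-hard to distinguish 2-to-1 games of value $1$ from those of value at most $\delta$.
\end{theorem}

\section{An arbitrary promise on the left}
\label{sec:left}

This section is devoted to our main result.

\mainone*

\begin{proof}[Proof of tractability in Theorem~\ref{thm:main1}]
Let $\A$ be peelable and let $\varphi:\X\to\A$. For a nonempty set $Y$ of vertices of $\X$, take a nonzero weighting $w$ of the subhypergraph induced on $\varphi(Y)$. Then $w\circ\varphi$ is a nonzero weighting on $Y$, so $\X$ is peelable.

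Run the procedure from the Introduction, and reject if the uncoloured vertices ever have no nonzero weighting. Each round solves a rational linear system and colours at least one vertex. Peelable inputs are never rejected. If the procedure finishes, then each edge receives both colours in the first round that touches it.
\end{proof}

For hardness we examine $\A$ two edges at a time. The \emph{bowtie} $\W$ has vertex set $W=\{z,a,a',d,d'\}$ and edges $\{z,a,a'\}$ and $\{z,d,d'\}$. We equip it with the distribution
\[
\lambda(z)=\tfrac13,\qquad\lambda(a)=\lambda(a')=\tfrac29,\qquad\lambda(d)=\lambda(d')=\tfrac19.
\]
This is the law of a random vertex of a random edge, the two edges having probabilities $2/3$ and $1/3$. A sequence of functions $f$ on powers of $A$ is \emph{locally quiet} if $f\varphi$ is quiet under $\lambda$ for every homomorphism $\varphi:\W\to\A$. The proof rests on two propositions.

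\begin{restatable}{proposition}{propreduction}
\label{prop:reduction}
Let $\A\to\B$ be hypergraphs, and let $\chi:\B\to\NAE$ be a homomorphism. Then $\PCSP(\A,\B)$ is NP-hard, or there is a sequence of polymorphisms $F$ of $(\A,\B)$ such that $\chi F$ is locally quiet.
\end{restatable}

\begin{restatable}{proposition}{propweighting}
\label{prop:weighting}
If $\A$ is connected and $(\A,\NAE)$ has a locally quiet sequence of polymorphisms, then $\A$ has a nonzero weighting.
\end{restatable}

They are proved in Sections~\ref{sec:reduction} and~\ref{sec:weighting}. Both use the transfer principle of Section~\ref{sec:transfer}.

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main1}]
If $\A$ is not peelable, some nonempty induced subhypergraph has only the zero weighting. It has no isolated vertices, and any connected component $\A'$ of it also has only the zero weighting. By the two propositions, $\PCSP(\A',\NAE)$ is NP-hard. As $\A'\to\A$, so is $\PCSP(\A,\NAE)$.
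\end{proof}

Corollary~\ref{cor:class} follows: the algorithm handles every peelable input, and a class containing a non-peelable $\A$ contains all \textsc{Yes}-instances of $\PCSP(\A,\NAE)$.

\subsection{The transfer principle}
\label{sec:transfer}

We begin with a single edge. In the next two lemmas, all functions are $\{0,1\}$-valued functions on $[3]^m$ with the uniform measure, and \emph{proper} refers to the uniform distribution on the six permutations of $(1,2,3)$. Any two entries of such a permutation have maximal correlation $1/2$.

\begin{lemma}
\label{lem:thresholds}
Let $(g_1,g_2,g_3)$ be proper, with each $g_j$ quiet and $\E g_j\to\alpha_j$. Put $\theta_j=\Phi^{-1}(\alpha_j)$. If $\theta_3$ is finite, then $\theta_1=-\theta_2-\theta_3$ in $[-\infty,\infty]$.
\end{lemma}
\begin{proof}
Three bits $u_1,u_2,u_3$ are all equal exactly when the $\{0,1\}$-valued expression $1-\sum_ju_j+\sum_{j<k}u_ju_k$ is $1$. Taking expectations and using Theorem~\ref{thm:mossel}, we obtain
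\[
0\ge1-\sum_j\alpha_j+\sum_{j<k}\Gamma_{1/2}(\alpha_j,\alpha_k).
\]
Let $X_1,X_2,X_3$ be jointly Gaussian, each standard, with pairwise correlations $-1/2$. Their joint law has positive density on the plane $x_1+x_2+x_3=0$. By the same identity, the right-hand side is the probability that the three events $X_j\le\theta_j$ all hold or all fail. If $\theta_1>-\theta_2-\theta_3$, they all hold on a nonempty open subset of the plane. If $\theta_1<-\theta_2-\theta_3$, they all fail on one. Both cases contradict the inequality.
\end{proof}

So the second and third means determine the first. For this conclusion, only the third function needs to be quiet.

\begin{lemma}
\label{lem:oneedge}
Let $(g_1,g_2,g_3)$ and $(g_1',g_2,g_3')$ be proper. Suppose that $g_3$ is quiet, that $\E g_3$ is bounded away from $0$ and $1$, and that $g_3\approx g_3'$. Then $\E g_1-\E g_1'\to0$.
\end{lemma}
\begin{proof}
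Otherwise, pass to a subsequence on which $|\E g_1-\E g_1'|\ge c>0$ and $\E g_3\to\alpha_3\in(0,1)$. Fix $\eps>0$ and apply Lemma~\ref{lem:regularity} to the five functions. Independent random permutations on the coordinates in $J$ give three patterns $p^1,p^2,p^3$, which are all $\eps$-good with probability at least $1-3\eps$. Hence there is an outcome in which they are all $\eps$-good and
\[
\big|\E g_1|_{p^1}-\E g_1'|_{p^1}\big|\ge c-3\eps.
\]
Since $|J|$ is bounded, the means of $g_3|_{p^3}$ and $g_3'|_{p^3}$ both tend to $\alpha_3$.

This remains true if $\eps$ tends to $0$ sufficiently slowly with $N$. The five restricted functions are then quiet and form two proper triples. Pass to a subsequence on which all their means converge. By Lemma~\ref{lem:thresholds}, the means of $g_1|_{p^1}$ and $g_1'|_{p^1}$ have the same limit, a contradiction.
\end{proof}

We now extend this to distributions that merely contain a symmetric part.

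\begin{definition}
A distribution $\nu$ on triples over a finite alphabet, with marginals $\mu_1,\mu_2,\mu_3$, is \emph{anchored} if $\nu=\delta\sigma+(1-\delta)\nu'$, where $0<\delta\le1$, $\nu'$ is a distribution, and $\sigma$ is a symmetric distribution whose support is a connected set of edges covering the support of $\mu_3$.
\end{definition}

Given such a decomposition, we sample $(y^1,y^2,y^3)\sim\nu^n$ together with a \emph{record} $\omega$. Independently for each coordinate $i$, we do one of the following and record which one.
\begin{itemize}
\item With probability $1/2$, draw $(y^1_i,y^2_i,y^3_i)$ from $\nu$ and record it. Such a coordinate is \emph{open}.
\item With probability $(1-\delta)/2$, draw the triple from $\nu'$ and record it.
\item With probability $\delta/2$, draw $(r_1,r_2,r_3)$ from $\sigma$ and record it. Then draw a uniform permutation $(x^1_i,x^2_i,x^3_i)$ of $(1,2,3)$, without recording it, and put $y^j_i=r_{x^j_i}$. Such a coordinate is \emph{hidden}.
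\end{itemize}
The triple has law $\nu$ whether or not the coordinate is open. Thus the set of open coordinates is uniformly random and independent of $(y^1,y^2,y^3)$. Given $\omega$, a function $h$ of $y^j$ becomes a function $h^\omega$ of the uniform word $x^j\in[3]^m$, where $m$ is the number of hidden coordinates.

Part (iii) of the next lemma is a form of the ``It Ain't Over Till It's Over'' theorem of~\cite{MOO10}.

\begin{lemma}
\label{lem:exposure}
There is $\gamma>0$, depending only on the decomposition of $\nu$, such that the following hold for functions $h$ of $y^3$.
\begin{enumerate}
\item If $h\approx0$, then $\|h^\omega\|_*\to0$ in probability.
\item If $h$ is quiet, then $\max_i\Inf_i(h^\omega)\to0$ in probability.
\item If $h$ is quiet and $[0,1]$-valued, and $\E h\ge\kappa>0$, then $\limsup\Pr_\omega[\E h^\omega\le s]\le s^\gamma/\kappa$ for all $s>0$.
\end{enumerate}
\end{lemma}
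\begin{proof}
Let $\omega'$ be obtained from $\omega$ by revealing $x^3_i$ at each hidden coordinate independently with probability $1/2$. The pair $(y^3_i,\omega'_i)$ is connected. Indeed, all vertices of an edge in the support of $\sigma$ are compatible with a common value of $\omega'_i$, and these edges are connected and cover the support of $\mu_3$. Let $\rho\in(0,1)$ bound the maximal correlation of this pair, and hence that of $(y^3_i,\omega_i)$. By~\eqref{eq:half} and~\eqref{eq:contract}, every function $h$ of $y^3$ satisfies
\begin{equation}
\label{eq:exposure}
\E_\omega\|h^\omega\|_*^2=\big\|\E[h\mid\omega']\big\|_2^2\le\sum_S\rho^{2|S|}\|h_S\|_2^2.
\end{equation}
Together with~\eqref{eq:anyrho}, this proves (i).

For (ii), fix $D$ and put $u_i=\sum_{S\ni i,\,|S|\le D}h_S$ and $v=\sum_{|S|>D}h_S$. As $h-u_i-v$ does not depend on coordinate $i$,
\[
\Inf_i(h^\omega)^{1/2}\le\|u_i^\omega\|_2+\|v^\omega\|_*.
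\]
By~\eqref{eq:exposure}, $\E_\omega\|v^\omega\|_*^2\le\rho^{2D}\|h\|_2^2$. By Jensen's inequality and hypercontractivity,
\[
\E_\omega\max_i\|u_i^\omega\|_2^4\le\sum_i\E u_i^4\le C_{\mu_3}^D\sum_i\|u_i\|_2^4
\le C_{\mu_3}^D\cdot D\|h\|_2^2\cdot2^D\max_i\Inf_i(h)\to0.
\]
Since $D$ is arbitrary, (ii) follows.

For (iii), let $g(\omega)$ be the indicator of $\E h^\omega\le s$. By Theorem~\ref{thm:mossel},
\[
s\ge\E[h(y^3)g(\omega)]\ge(\kappa\E g)^{1/(1-\rho)}-o(1).
\]
We can therefore take $\gamma=1-\rho$.
\end{proof}

\begin{lemma}[Transfer principle]
\label{lem:transfer}
Let $\nu$ be anchored, and let $(f_1,f_2,f_3)$ and $(f_1',f_2,f_3')$ be proper for $\nu$. Suppose that, under $\mu_3$, the function $f_3$ is quiet, $\E f_3$ is bounded away from $0$ and $1$, and $f_3\approx f_3'$. Then $f_1\approx f_1'$ under $\mu_1$.
\end{lemma}
\begin{proof}
Let $\Delta(\omega)=\E[f_1(y^1)-f_1'(y^1)\mid\omega]$. Suppose that $\Pr[|\Delta|>c]>c$ along a subsequence, for some $c>0$. By Lemma~\ref{lem:exposure}(iii), applied to $f_3$ and $1-f_3$, there is $s>0$ such that eventually $\E f_3^\omega\in[s,1-s]$ with probability at least $1-c/2$. Using also parts (i) and (ii), we can choose a sequence of records $\omega$ such that
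\[
|\Delta(\omega)|>c,\qquad\E f_3^\omega\in[s,1-s],\qquad f_3^\omega\text{ is quiet},\qquad f_3^\omega\approx(f_3')^\omega.
\]
For these records the five functions form two proper triples on $[3]^m$, contradicting Lemma~\ref{lem:oneedge}.

So $\Delta\to0$ in probability, and hence in $L^2$. The record contains the open coordinates of $y^1$, so~\eqref{eq:half} and Jensen's inequality give $\|f_1-f_1'\|_*\le\|\Delta\|_2\to0$.
\end{proof}

\subsection{Reduction}
\label{sec:reduction}

We next prove the first of the two propositions.

\propreduction*

We need a random edge of $\W^2$ in which two vertices are pairs of independent letters and the third is a pair of equal letters. Define
\[
\tilde\lambda(z)=\tfrac13,\qquad\tilde\lambda(a)=\tilde\lambda(a')=\tfrac{32}{135},\qquad\tilde\lambda(d)=\tilde\lambda(d')=\tfrac{13}{135}.
\]
This is the law of a random vertex of a random edge of $\W$, now with edge probabilities $32/45$ and $13/45$. In particular,~\eqref{eq:mean} applies to $\tilde\lambda$.

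\begin{lemma}
\label{lem:bowtie}
There is an anchored distribution $\nu$ on the ordered edges of $\W^2$ whose first two marginals are $\lambda\otimes\lambda$ and whose third marginal is the law of $(w,w)$ for $w\sim\tilde\lambda$. Its support contains the \emph{diagonal triple} $((x,x),(y,y),(w,w))$ for every ordered edge $(x,y,w)$ of $\W$.
\end{lemma}
\begin{proof}
For $x\ne z$, let $\bar x$ be the third vertex of the edge through $x$ and $z$. Note that $\lambda(\bar x)=\lambda(x)$.

Any two distinct vertices $x_1,x_2$ have a unique common neighbour $w$. Let $y_1,y_2$ be such that $\{x_1,y_1,w\}$ and $\{x_2,y_2,w\}$ are edges, and give mass $\lambda(x_1)\lambda(x_2)$ to
\[
\big((x_1,x_2),(y_1,y_2),(w,w)\big).
\]
If $w=z$ then $(y_1,y_2)=(\bar x_1,\bar x_2)$, and otherwise $(y_1,y_2)=(x_2,x_1)$. So $(x_1,x_2)\mapsto(y_1,y_2)$ is a measure-preserving involution, and the first two marginals are correct on unequal pairs.

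Next, for each $x\ne z$, give mass $\frac1{10}\lambda(x)^2$ to the diagonal triple of $(x,\bar x,z)$, and mass $\frac9{10}\lambda(x)^2$ to each of the diagonal triples of $(x,z,\bar x)$ and $(z,x,\bar x)$. In each of the first two marginals, $(x,x)$ gets mass $\lambda(x)^2$ and $(z,z)$ gets mass $\frac9{10}\cdot\frac{10}{81}=\lambda(z)^2$. In the third, $(x,x)$ gets mass $\frac23\lambda(x)+\frac95\lambda(x)^2=\tilde\lambda(x)$, and $(z,z)$ gets the rest. All twelve diagonal triples have positive mass, so we may take $\sigma$ to be uniform on them.
\end{proof}

\begin{lemma}
\label{lem:align}
Let $f:W^{2n}\to\{0,1\}$ be a sequence of polymorphisms of $(\W,\NAE)$, and let $g(x_1,\dots,x_n)=f(x_1,x_1,\dots,x_n,x_n)$. Measure $f$ under $\lambda$ and $g$ under $\tilde\lambda$. Suppose that, for each $j\in[n]$, at most one of
\[
\Inf_{2j-1}(f),\qquad\Inf_{2j}(f),\qquad\Inf_j(g)
\]
is at least $1/N$. Then $f$ is quiet.
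\end{lemma}
\begin{proof}
Suppose not. After passing to a subsequence and renaming coordinates, $\Inf_1(f)\ge c>0$. Then $\Inf_2(f)\to0$ and $\Inf_1(g)\to0$. Call $\{2j-1,2j\}$ the $j$-th \emph{fibre}.

Fix $\eps>0$ and apply Lemma~\ref{lem:regularity} to $g$. Each $j\in J$ has $\Inf_j(g)\ge\tau$. So, for large $N$, we have $1\notin J$, and all coordinates in the fibres over $J$ have influence below $1/N$ on $f$. Letting $\eps$ tend to $0$ sufficiently slowly and using~\eqref{eq:restrict}, we obtain sets $J\not\ni1$ such that a pattern on $J$ is $\eps$-good for $g$ with probability $1-o(1)$, and
\begin{equation}
\label{eq:harmless}
f|_u\approx f\qquad\text{for every sequence of patterns $u$ on the fibres over $J$.}
\end{equation}

Let $\nu$ be given by Lemma~\ref{lem:bowtie}. For a pattern $p$ on $J$, choose for each $j\in J$ a triple in the support of $\nu$ with third entry $(p_j,p_j)$. This gives patterns $u^1,u^2,u^3$ on the fibres over $J$. Viewed as functions of the remaining fibres, $(f|_{u^1},f|_{u^2},f|_{u^3})$ are proper for $\nu$, and the third agrees with $g|_p$ on the support of the third marginal. Write $f|_{u,xx}$ for the result of also fixing the first fibre to $(x,x)$. We claim that $p$ can be chosen so that
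\begin{equation}
\label{eq:claim}
f|_{u^1,xx}\approx f|_{u^1,ww}\qquad\text{for every edge $\{x,y,w\}$ of $\W$.}
\end{equation}
After passing to a further subsequence, one of two cases occurs.

\begin{description}[wide]
\item[Case 1.] \emph{There are $\eps$-good patterns $p$ with $\E g|_p$ bounded away from $0$ and $1$.} The triples
\[
(f|_{u^1,xx},\,f|_{u^2,yy},\,f|_{u^3,ww})\qquad\text{and}\qquad(f|_{u^1,ww},\,f|_{u^2,yy},\,f|_{u^3,xx})
\]
are proper for $\nu$. Their third members are obtained from the quiet function $g|_p$ by fixing one coordinate, so Lemma~\ref{lem:transfer} applies. It gives~\eqref{eq:claim} for the norm $\|\cdot\|_*$ in which each fibre counts as one coordinate. That norm dominates the original one, since a set $S$ meets at most $|S|$ fibres.

\item[Case 2.] \emph{For all $\eps$-good patterns $p$, the mean $\E g|_p$ is within $o(1)$ of $\{0,1\}$.} By~\eqref{eq:mean}, there are patterns with mean tending to $1$ and patterns with mean tending to $0$. Choose $p$ of the first kind, and sample the remaining fibres from $\nu$. Then $f|_{u^1}(y^1)$ and $f|_{u^2}(y^2)$ are both $1$ with probability $o(1)$. By~\eqref{eq:harmless}, each has mean $\E f+o(1)$, so $\E f\le\frac12+o(1)$. A pattern of the second kind similarly gives $\E f\ge\frac12-o(1)$.

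It follows that, for our $p$, the two values are also both $0$ with probability $o(1)$. Hence they differ with probability $1-o(1)$. This survives conditioning the first fibre on any diagonal triple, which is an event of constant probability. So, with probability $1-o(1)$,
\[
f|_{u^1,xx}(y^1)=1-f|_{u^2,yy}(y^2)=f|_{u^1,ww}(y^1),
\]
and~\eqref{eq:claim} follows.
\end{description}

Finally, $\Inf_2(f)\to0$ and~\eqref{eq:harmless} give $f|_{1\to x}\approx f|_{1\to x,\,2\to x}\approx f|_{u^1,xx}$ for every $x$. By~\eqref{eq:claim} and the connectivity of $\W$, we get $f|_{1\to x}\approx f|_{1\to w}$ for all $x,w\in W$. Then~\eqref{eq:average} gives $\Inf_1(f)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For a polymorphism $F$ of $(\A,\B)$, let $L_N(F)$ be the set of coordinates that have influence at least $1/N$ on $\chi F\varphi$, under $\lambda$ or $\tilde\lambda$, for some $\varphi:\W\to\A$. It has at most $D=2|A|^5N$ elements.

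Suppose that for every $N$ there are a polymorphism $F$ and a 2-to-1 map $\pi$ on its coordinates such that $\pi$ is injective on $L_N(F)$ and $\pi(L_N(F))\cap L_N(F^\pi)=\emptyset$. Then Lemma~\ref{lem:align} applies to each $\chi F\varphi$, so $\chi F$ is locally quiet. We may therefore fix $N$ such that, for all $F$ and all 2-to-1 maps $\pi$,
\begin{equation}
\label{eq:decode}
\pi\text{ is injective on }L_N(F)\quad\Longrightarrow\quad\pi(L_N(F))\cap L_N(F^\pi)\ne\emptyset.
\end{equation}

We reduce from Theorem~\ref{thm:games} with $\delta<1/(2D^2)$. First we make the game smooth, in the manner of~\cite{Kho02b}. Put $T=D^2$. A constraint of the new game is specified by $T$ independent constraints $(u_l,v_l,\pi_l)$ of the old game and a uniform $k\in[T]$. Its left vertex is $(u_1,\dots,u_T)$, and its right vertex is the same tuple with $u_k$ replaced by $v_k$. Labels are tuples of old labels. The constraint applies $\pi_k$ in position $k$ and the identity elsewhere, so it is again 2-to-1.

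Value $1$ is preserved. The value cannot increase either: after fixing $k$ and the other $T-1$ constraints, the $k$-th entries of the labels form a labelling of the old game. Moreover, given the left vertex, $k$ is still uniform. Two distinct labels can be merged only if $k$ is the unique position in which they differ, which has probability at most $1/T$.

Now construct $\X$. For each vertex $w$ of the new game, take the power of $\A$ indexed by the labels of $w$. For each constraint $(u,v,\pi)$, identify every vertex $x$ in the power of $v$ with the vertex $x\circ\pi$ in the power of $u$. This takes polynomial time. If a labelling $\ell$ satisfies all constraints, then $x\mapsto x_{\ell(w)}$ on the power of $w$ defines a homomorphism $\X\to\A$.

Conversely, a homomorphism $\X\to\B$ gives polymorphisms $F_w$ with $F_v=F_u^\pi$ for all constraints. A random constraint is injective on $L_N(F_u)$ with probability at least $1-\binom D2/T\ge\frac12$. Label each $w$ by a random element of $L_N(F_w)$, or arbitrarily if this set is empty. By~\eqref{eq:decode}, the expected fraction of satisfied constraints is at least $1/(2D^2)>\delta$. So games of value at most $\delta$ give $\X\not\to\B$.
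\end{proof}

\subsection{From bowties to weightings}
\label{sec:weighting}

It remains to prove the second proposition.

\propweighting*

Fix a connected $\A=(A;R)$ and a locally quiet sequence $f$ of polymorphisms of $(\A,\NAE)$. For a distribution $t$ on edges, let $\sigma_t$ be the law of an edge drawn from $t$ and ordered uniformly at random, and let $\mu_t$ be its marginal. We first show that nearby marginals can be coupled.

\begin{lemma}
\label{lem:couple}
There is $c_0>0$, depending only on $\A$, with the following property. Let $t$ have connected support $C$, let $t'$ be supported on edges that meet an edge of $C$, and suppose that $\|t'-t\|_1\le c_0\min_{e\in C}t(e)$. Then there is a distribution $\nu\ge\frac12\sigma_t$ on $R$ with first marginal $\mu_{t'}$ and third marginal $\mu_t$.
\end{lemma}
\begin{proof}
Let $V$ be the set of vertices covered by $C$, and start from $\sigma_t$. For each $x\notin V$ in the support of $\mu_{t'}$, add mass $\mu_{t'}(x)$ to some triple of $R$ with first entry $x$ and third entry in $V$. The first and third marginals now differ from the required ones by two signed measures on $V$. These have equal total mass and norm $O(\|t'-t\|_1)$.

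Take a spanning tree of the pair graph of $C$, and represent each of its edges by a triple in the support of $\sigma_t$. Working inwards from the leaves, we can correct both marginals by changing the masses of these triples, each by $O(\|t'-t\|_1)$. Each of them started with mass at least $\frac16\min_{e\in C}t(e)$, so a small enough $c_0$ suffices.
\end{proof}

\begin{lemma}
\label{lem:spread}
The sequence $f$ is quiet under $\mu_t$ for every $t$ with connected support.
\end{lemma}
\begin{proof}
Call an edge $e$ \emph{neutral} for $\mu$ if $\max_i\|f|_{i\to a}-f|_{i\to c}\|_*\to0$ under $\mu$ for all $a,c\in e$. If $t$ has connected support and all edges in the support are neutral for $\mu_t$, then $f$ is quiet under $\mu_t$, by the triangle inequality and~\eqref{eq:average}. We shall use the following observation.
\begin{itemize}
\item[$(\ast)$] Let $t$ have connected support $C$, and let $f$ be quiet under $\mu_t$. If a distribution $\nu\ge\frac12\sigma_t$ on $R$ has first marginal $\mu$ and third marginal $\mu_t$, then every edge of $C$ is neutral for $\mu$.
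\end{itemize}
Indeed, $\nu$ is anchored. For an edge $\{a,b,c\}\in C$ and any sequence of coordinates $i$, apply Lemma~\ref{lem:transfer} to
\[
(f|_{i\to a},\,f|_{i\to b},\,f|_{i\to c})\qquad\text{and}\qquad(f|_{i\to c},\,f|_{i\to b},\,f|_{i\to a}).
\]
Its hypotheses hold because $f$ is quiet under $\mu_t$ and satisfies~\eqref{eq:mean}.

By $(\ast)$ and Lemma~\ref{lem:couple}, quietness passes from $\mu_t$ to $\mu_{t'}$ whenever $t'$ has the same support $C$ and $\|t'-t\|_1\le c_0\min_{e\in C}t(e)$. The segment between two distributions with support $C$ can be traversed in finitely many such steps. So it suffices to find, for each connected $C$, one suitable $t$ with support $C$.

We use induction on $|C|$. If $|C|\le2$, map the two edges of $\W$ onto the edges of $C$. The image of $\lambda$ is $\mu_t$ for some $t$ with support $C$, and local quietness applies.

Let $|C|\ge3$. Choose two leaves $e_1,e_2$ of a spanning tree of the intersection graph of $C$. Then $C_0=C\setminus\{e_1,e_2\}$ is connected, and each of $e_1,e_2$ meets an edge of $C_0$. Take $t_0$ with support $C_0$. Identifying edges with point masses, put
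\[
t=(1-2\eps)t_0+\eps e_1+\eps e_2,\qquad
t_1=(1-\eps)t_0+\eps e_1,\qquad
t'=\frac{(1-2\eps)t_0+\eps e_2}{1-\eps}.
\]
For a small fixed $\eps>0$, Lemma~\ref{lem:couple} gives $\nu_0\ge\frac12\sigma_{t_0}$ with first marginal $\mu_{t'}$ and third marginal $\mu_{t_0}$. Then $\nu=(1-\eps)\nu_0+\eps\sigma_{e_1}$ satisfies $\nu\ge\frac12\sigma_{t_1}$, and it has first marginal $\mu_t$ and third marginal $\mu_{t_1}$. By induction, $f$ is quiet under $\mu_{t_1}$. So, by $(\ast)$, every edge of $C_0\cup\{e_1\}$ is neutral for $\mu_t$. Exchanging the roles of $e_1$ and $e_2$ shows that $e_2$ is neutral for $\mu_t$ too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighting}]
Suppose that $\A$ has no nonzero weighting. Let $t$ be uniform on the edges, and write $\sigma=\sigma_t$ and $\mu=\mu_t$. By Lemma~\ref{lem:spread}, $f$ is quiet under $\mu$.

Let $P$ be the self-adjoint Markov operator on $L^2(\mu)$ that passes from one entry of a $\sigma$-random triple to another. For $(y^1,y^2,y^3)\sim\sigma^m$ and $h:A^m\to\mathbb{R}$,
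\[
\E\big(h(y^1)+h(y^2)+h(y^3)\big)^2=3\|h\|_2^2+6\langle h,P^{\otimes m}h\rangle.
\]
For $m=1$ this is positive whenever $h\ne0$. So the eigenvalues of $P$ lie in $[-\xi,1]$ for some $0\le\xi<\frac12$. This interval is closed under products, and thus contains the eigenvalues of $P^{\otimes m}$. With $c=3-6\xi>0$, we obtain
\begin{equation}
\label{eq:gap}
\E\big(h(y^1)+h(y^2)+h(y^3)\big)^2\ge c\,\E h(y^1)^2\qquad\text{for all $m$ and $h$.}
\end{equation}

Now sample a record $\omega$ as in Section~\ref{sec:transfer}, with $\nu=\sigma$ and $\delta=1$, and put $\alpha_j=\E[f(y^j)\mid\omega]$. By symmetry, Lemma~\ref{lem:exposure} applies to each of $y^1,y^2,y^3$. Pass to a subsequence on which $(\alpha_1,\alpha_2,\alpha_3)$ converges in law to some $(\beta_1,\beta_2,\beta_3)$, and let $\Theta_j=\Phi^{-1}(\beta_j)$. By~\eqref{eq:mean} and Lemma~\ref{lem:exposure}(iii), applied to $f$ and $1-f$,
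\[
\Pr[\,|\Theta_j|>r\,]\le6\,\Phi(-r)^\gamma\qquad\text{for all }r>0.
\]
So each $\Theta_j$ is almost surely finite and has a finite second moment.

Consider a point of $(0,1)^3$ in the support of $(\beta_1,\beta_2,\beta_3)$. By Lemma~\ref{lem:exposure}(ii), there is a sequence of records along which $(\alpha_1,\alpha_2,\alpha_3)$ tends to this point and the three restrictions of $f$ are quiet. Lemma~\ref{lem:thresholds} therefore gives
\[
\Theta_1+\Theta_2+\Theta_3=0\qquad\text{almost surely.}
\]

Condition on the set $S$ of open coordinates and on the triples recorded at the hidden ones. Then $\alpha_j=G(y^j_S)$ for a single function $G$, and $(y^1_S,y^2_S,y^3_S)\sim\sigma^S$. Let $\psi_M$ be $\Phi^{-1}$ truncated to $[-M,M]$, a continuous function on $[0,1]$. Apply~\eqref{eq:gap} to $\psi_M\circ G$, average over the conditioning, and let $N\to\infty$. This gives
\[
\E\big(\psi_M(\beta_1)+\psi_M(\beta_2)+\psi_M(\beta_3)\big)^2\ge c\,\E\psi_M(\beta_1)^2.
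\]
As $M\to\infty$, dominated convergence yields $0\ge c\,\E\Theta_1^2$. Thus $\alpha_1\to\frac12$ in $L^2$.

Put $h=f-\frac12$. By~\eqref{eq:half}, $\|h\|_*\le\|\alpha_1-\frac12\|_2\to0$. The pair graph of $\A$ is connected, so~\eqref{eq:anyrho} and~\eqref{eq:contract} give $\E[h(y^1)h(y^2)]\to0$. But three numbers $\pm\frac12$ that are not all equal have pairwise products summing to $-\frac14$. Hence $\E[h(y^1)h(y^2)]=-\frac1{12}$, a contradiction.
\end{proof}

\begin{remark}
The tractable cases of the two main theorems of~\cite{CKKNZ} all factor through the structure $\Z=(\mathbb{Z};\,x+y+z=1)$. With rainbow edges this is no longer so. Let $\A$ have vertices $\pm1,\dots,\pm4$, with all triples of sum zero as edges. The identity is a nowhere-zero weighting, so $\A$ is peelable. For any weighting $w$, the edges $\{1,1,-2\}$ and $\{-1,-2,3\}$ give $w(3)=2w(1)-w(-1)$. The edges $\{-1,-1,2\}$, $\{2,2,-4\}$, and $\{1,3,-4\}$ give $w(3)=-w(1)-4w(-1)$. Hence $w(1)+w(-1)=0$. A homomorphism $\varphi:\A\to\Z$ would make $\varphi-\frac13$ a weighting, so that $\varphi(1)+\varphi(-1)=\frac23$. Thus $\A\not\to\Z$.
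\end{remark}

\section{A bipartite target on the right}
\label{sec:right}

We now turn to the second theorem.

\maintwo*

\begin{proof}
A bipartition of $\bG$ into sides $0$ and $1$ is a homomorphism $\chi:\HG\to\NAE$. If $\bG$ has a directed $2$-cycle, then also $\NAE\to\HG$, and the claim is Theorem~\ref{thm:main1}. By Proposition~\ref{prop:reduction}, it remains to find a directed $2$-cycle, given polymorphisms $F$ of $(\A,\HG)$ with $\chi F$ locally quiet.

Map $1,2,3$ to the entries of an edge of $\A$, and let $G$ be the pull-back of $F$ to $[3]^n$. Folding $\W$ onto the edge $\{1,2,3\}$ takes $\lambda$ to the uniform distribution, so $g=\chi G$ is quiet. By~\eqref{eq:mean} and Lemma~\ref{lem:thresholds}, $\E g\to\frac12$. Call two words over $[3]$ \emph{adjacent} if they differ in every coordinate. Adjacent words lie in a common edge, and entries of an edge of $\HG$ on the same side are equal. So adjacent words with the same value of $g$ have the same colour under $G$.

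Let $k$ be the number of vertices of $\bG$, and put $\eta=1/(30(k+6))$. By Theorem~\ref{thm:mossel}, there is $0<\eps\le\eta$ such that, in any dimension, two sets of words of measure at least $\eta$ with all influences at most $\eps$ contain a pair of adjacent words, one from each. Apply Lemma~\ref{lem:regularity} to the indicators of the $k$ colours. Call a colour \emph{frequent} for a pattern $p$ on $J$ if it has measure at least $\eta$ under $G|_p$.

For large $N$, every pattern $p$ has $\E g|_p\in[\frac14,\frac34]$, and hence has a frequent colour $x(p)$ on side $1$. If $p,p'$ are adjacent and $\eps$-good, then every frequent colour of $p$ on side $1$ equals $x(p')$. So for a random adjacent pair, with probability at least $1-2\eps$, we have $x(p)=x(p')$ and this is the only frequent colour of $p$ on side $1$.

Let $m_x=\Pr[x(p)=x]$. The nontrivial eigenvalues of the random walk between adjacent patterns have modulus at most $\frac12$, so
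\[
1-2\eps\le\Pr[x(p)=x(p')]\le\sum_x\Big(m_x^2+\frac{m_x-m_x^2}2\Big)\le\frac{1+\max_xm_x}2.
\]
Thus some colour $x$ has $m_x\ge1-4\eps$, and the other colours on side $1$ have total measure at most $6\eps+k\eta\le\frac1{30}$. In the same way, the colours on side $0$ other than some $y$ have total measure at most $\frac1{30}$.

A random edge of $[3]^n$ therefore uses a colour outside $\{x,y\}$ with probability at most $\frac15$. It has two entries on side $1$ with probability $3\E g-1\to\frac12$, and one entry on side $1$ otherwise. So both $\{x,x,y\}$ and $\{y,y,x\}$ are edges of $\HG$, and $x,y$ form a directed $2$-cycle.
\end{proof}

\section{Future directions}
\label{sec:future}

Our results settle the case of one symmetric ternary relation and two colours. They do not give a dichotomy for all PCSPs, and the proof uses each of these restrictions. Three extensions suggest themselves:
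\begin{enumerate}
\item allowing more colours;
\item allowing larger edges;
\item dropping symmetry.
\end{enumerate}

With more colours, weightings modulo a prime $p\ge5$ can also be used for peeling~\cite{NVZ26}, and a solution of $x+y+z\equiv1\pmod3$ is itself a $3$-colouring. Lemma~\ref{lem:thresholds} has no direct analogue, since two entries of an edge no longer force the colour of the third.

\begin{problem}
Let $\A$ be a connected hypergraph without constant edges. Suppose that it has no nonzero weighting modulo any prime $p\ge5$, and no homomorphism to $(\mathbb{Z}_3;\,x+y+z=1)$. Is it NP-hard to colour hypergraphs $\X\to\A$ with any constant number of colours?
\end{problem}

For two colours and edges of size $r\ge4$, peeling still works. For even $r$ there is a second algorithm, which solves equations modulo $2$ to put an odd number of ones in every edge. The not-all-equal predicate is no longer quadratic, so pairwise Gaussian bounds do not suffice.

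\begin{problem}
Let $\A$ be a connected $2$-colourable $r$-uniform hypergraph with no nonzero real weighting. If $r$ is even, suppose also that no set of vertices meets every edge an odd number of times. Is it NP-hard to $2$-colour hypergraphs $\X\to\A$?
\end{problem}

Finally, a non-symmetric promise can be strictly more helpful than its symmetric closure. The relation $\{(0,0,1),(1,1,0)\}$ gives a tractable problem, although its symmetric closure is $\NAE$. A classification in direction (iii) will therefore need a different criterion.

\end{document}
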